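\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Boh}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\msf}{\mathsf}
\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\st}{{\boldsymbol\sigma}_3}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
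\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conditional thinning at the hard edge, uniformly in the symbol]{Conditional thinning at the hard edge: universality uniformly in the symbol, with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal polynomial ensembles of $n$ particles with a hard edge, thinned with a position-dependent probability and conditioned on losing no particle. For one-cut regular polynomial potentials and Fermi-type symbols acting on the microscopic scale, Molag, Silva and Zhang proved that the correlation kernel converges to a conditional Bessel kernel. We show that this approximation is uniform over measurable symbols, including symbols that act on a growing number of particles. For a symbol acting on a window of length $R$ in hard edge units, the relative error is $\Boh(R^{3/2}/n^2)$ for the kernel and $\Boh(R^2/n^2)$ for the multiplicative statistic, as long as these quantities are bounded. Both rates are sharp.

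For the Fermi-type symbols of order $m$, the restriction $s\geq s_0$ on the parameter is replaced by the optimal one, $s\geq -o(n^{2m})$. The potential is required to be analytic only near the edge, and the measure may be arbitrary elsewhere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a hard edge of the spectrum, the eigenvalues of a large positive definite random matrix are described by the Bessel point process. Forrester \cite{For} obtained this limit for the Laguerre ensemble, and Tracy and Widom \cite{TW} expressed its gap probabilities through the Painlev\'e V equation. Its universality was proved by Riemann-Hilbert methods for analytic weights \cite{KMVV,Van}. For a fixed measure, a local necessary and sufficient condition is now known \cite{ELW}.

Convergence of a point process says little about what happens after conditioning on a rare event. A tractable family of conditionings was studied by Claeys and Glesner \cite{CG}. A particle at $u$ is kept with probability $\sigma(u)$, and one conditions on keeping all of them. The function $\sigma$ is called the symbol. The probability of the conditioning event is a multiplicative statistic, and the conditioned orthogonal polynomial (OP) ensemble is again an OP ensemble, with its weight multiplied by $\sigma$.

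Following the soft edge analysis of Ghosal and Silva \cite{GS}, Molag, Silva and Zhang \cite{MSZ} found the hard edge limit of the conditional kernel. They treat one-cut regular polynomial potentials and analytic symbols of Fermi type, and they express the limit through a nonlocal integrable equation, which in a special case is due to Ruzza \cite{Ruz}. Claeys and Silva \cite{CS} proved weak convergence of conditional ensembles, without a rate, for measurable symbols that converge on the microscopic scale and satisfy a domination condition. In both works the probability of the conditioning event stays bounded away from zero. The regime in which it tends to zero has been studied for the limiting determinant by Huang, Xu and Zhao \cite{HXZ}.

Sharp rates are known in the absence of conditioning. Bornemann \cite{Bor} showed that a small change of scale gives the rate $n^{-2}$ for the Laguerre ensemble. Liu, Mao and Zhang \cite{LMZ} extended this, with a full expansion on bounded windows, to one-cut regular polynomial potentials. Trace norm estimates on growing windows were obtained for the classical ensembles by Cai and Taljan \cite{CT}. Such estimates can be transferred to conditional ensembles through a resolvent. However, for a symbol acting on a window of length $R$, the norm of this resolvent can be exponentially large in $\sqrt R$, so the transfer stops at $R\approx(\log n)^2$.

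In this paper we prove estimates in which the symbol enters only through $R$. The conditional kernel is asymptotic to the conditional Bessel kernel, uniformly over all symbols, when $R=o(n^{4/3})$. The same holds for multiplicative statistics when $R=o(n)$, and neither threshold can be improved. Beyond the first threshold only the coordinate needs to be corrected: for $R=o(n^2)$ the conditional ensemble is still close to a conformal image of a conditional Bessel process. For the symbols of \cite{MSZ}, the kernel found there is the correct approximation until the thinned region becomes macroscopic.

We work with the Riemann-Hilbert problem (RHP) for OPs \cite{FIK}, and, as in \cite{KMVV,MSZ}, we compare its solution with a model in a conformal coordinate. For a general symbol there are no lenses to open and no explicit $g$-function. Instead, we use the positivity of Stieltjes transforms to show that a $g$-function exists on the annulus $R\ll|z|\ll n^2$, with an error that is bounded independently of the symbol. This step is inspired by the a priori bounds available for reflectionless operators, see for instance \cite{Rem}. The maximum principle then takes the place of small norm theory. No global parametrix is needed, and so our hypotheses are local, in the spirit of \cite{Lub,ELW}.

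\section{Statement of results}

For each $n$, let $\mu_n$ be a Borel measure on $[0,\infty)$ with finite moments. We consider random points $x_1,\dots,x_n$ with distribution
\begin{equation}\label{eq:ope}
\frac1{\msf Z_n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n\dd\mu_n(x_j).
\end{equation}

\begin{assumption}\label{ass}
There are $\alpha>-1$, $\delta\in(0,1]$ and $M>0$ for which the following holds.
\begin{enumerate}[(i)]
\item On $[0,\delta]$ we have $\dd\mu_n=x^\alpha\ee^{-nV_n(x)}\dd x$, where $V_n$ is analytic for $|z|<2\delta$, is real on the real axis, and satisfies $|V_n|\leq M$ and $V_n(0)=0$.
\item The density of particles is unbounded near the origin, in the sense that
\[
\limsup_{t\searrow0}\ \liminf_{n\to\infty}\ \frac{\E\,\#\{j:t\leq x_j\leq2t\}}{nt}=\infty.
\]
\end{enumerate}
\end{assumption}

The condition $V_n(0)=0$ is a normalization. For a weight $x^\alpha\ee^{-nV(x)}$ whose limiting particle density behaves like $\kappa_0x^{-1/2}$ at the origin, (ii) is automatic. Thus the potentials of \cite{MSZ} are covered, and so are several cuts, singular points, and measures with no regularity at all on $(\delta,\infty)$.

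Let $k_n$ be the Christoffel-Darboux (CD) kernel of $\mu_n$, that is, the reproducing kernel of the polynomials of degree less than $n$. We define the hard edge scale by
\begin{equation}\label{eq:cn}
\msf c_n:=\bigl(\Gamma(\alpha+1)\Gamma(\alpha+2)\,k_n(0,0)\bigr)^{1/(\alpha+1)}.
\end{equation}
We will see that $\msf c_n\asymp n^2$. Particles are observed in the coordinate
\[
u=\msf c_n\chi(x).
\]
Here $\chi:[0,\infty)\to[0,\infty]$ is a fixed Borel function, analytic at the origin, with $\chi(x)=x+\Boh(x^2)$ as $x\to0$ and $\inf_{x\geq t}\chi(x)>0$ for every $t>0$. The main example is $\chi(x)=x$.

\begin{definition}
A \emph{symbol of range $R$} is a Borel function $\sigma:[0,\infty]\to[0,1]$ such that $1-\sigma(u)\leq\frac12(R/u)^2$ for $u>R$.
\end{definition}

Nothing is assumed on $[0,R]$, where $\sigma$ may for instance be the indicator of an arbitrary Borel set. The conditional thinned ensemble is \eqref{eq:ope} with $\mu_n$ replaced by $\sigma(\msf c_n\chi)\mu_n$. We denote by $\msf K_n^\sigma(u,v)$ its symmetric correlation kernel near the origin, with respect to $\dd u$. The probability of the conditioning event is
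\[
\msf L_n^\sigma:=\E\prod_{j=1}^n\sigma(\msf c_n\chi(x_j)).
\]

We normalize the Bessel kernel as
\begin{equation}\label{eq:J}
\msf J(u,v):=\int_0^1J_\alpha(2\sqrt{tu})J_\alpha(2\sqrt{tv})\,\dd t,
\end{equation}
which is $4K(4u,4v)$ in terms of the kernel $K$ of \cite{TW}. It defines an orthogonal projection in $L^2(0,\infty)$. The conditional thinned Bessel process has kernel and multiplicative statistic \cite{CG}
\begin{equation}\label{eq:Ksigma}
\msf K^\sigma:=\sqrt\sigma\,\msf J\bigl(1-(1-\sigma)\msf J\bigr)^{-1}\sqrt\sigma,\qquad
\msf L^\sigma:=\det\bigl(1-\msf J(1-\sigma)\msf J\bigr).
\end{equation}
The operator $\msf J(1-\sigma)\msf J$ is of trace class, since $\msf J(u,u)\sim1/(\pi\sqrt u)$ at infinity. Its norm is less than $1$, since the range of $\msf J$ consists of functions analytic on $(0,\infty)$. Hence \eqref{eq:Ksigma} makes sense, and $\msf K^\sigma$ is the orthogonal projection onto $\sqrt\sigma\operatorname{Ran}\msf J$.

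Our main result is the following. We write $\|\cdot\|_{1,R}$ for the trace norm of a kernel restricted to $L^2(0,R)$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there are $c,C,n_0>0$ with the following property. Let $n\geq n_0$ and $1\leq R\leq cn^2$, and set $\eps:=R^{3/2}/n^2$. Then every symbol $\sigma$ of range $R$ satisfies
\begin{align}
|\msf K_n^\sigma(u,v)-\msf K^\sigma(u,v)|&\leq C\eps\,\ee^{C\eps}\sqrt{\msf K^\sigma(u,u)\msf K^\sigma(v,v)},\qquad 0<u,v\leq R,\label{eq:main1}\\
\|\msf K_n^\sigma-\msf K^\sigma\|_{1,R}&\leq C\eps,\label{eq:main2}\\
|\log\msf L_n^\sigma-\log\msf L^\sigma|&\leq CR^2/n^2.\label{eq:main3}
\end{align}
\end{theorem}

The constants do not depend on $\sigma$, so the symbol may vary with $n$ in any way. For $\alpha=0$ and $\sigma=1_{[R,\infty)}$ one has $\msf L^\sigma=\ee^{-R}$. Thus \eqref{eq:main1} gives universality under conditionings of probability $\exp(-o(n^{4/3}))$. For still larger $R$, it is enough to let the coordinate depend on the symbol. For an increasing map $\phi$, write
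\[
(\phi^*\msf K)(u,v):=\sqrt{\phi'(u)\phi'(v)}\,\msf K(\phi(u),\phi(v)).
\]

\begin{theorem}\label{thm:conf}
In the setting of Theorem~\ref{thm:main}, suppose that $\sigma=1$ on $(R,\infty]$. There is a conformal map $\phi$ on $|u|<2R$, real on the real axis and depending on $n$ and $\sigma$, with $|\phi(u)-u|\leq C|u|R/n^2$, such that the kernel $\wt{\msf K}:=\phi^*\msf K^{\sigma\circ\phi^{-1}}$ satisfies
\[
|\msf K_n^\sigma(u,v)-\wt{\msf K}(u,v)|\leq C\frac{\sqrt R}n\sqrt{\wt{\msf K}(u,u)\wt{\msf K}(v,v)}\quad(0<u,v\leq R),\qquad
\|\msf K_n^\sigma-\wt{\msf K}\|_{1,R}\leq C\frac{\sqrt R}n.
\]
\end{theorem}

Here and below, a symbol such as $\sigma\circ\phi^{-1}$ is extended by $1$ to the rest of the half-line.

We turn to the deformation studied in \cite{MSZ}, in which $\mu_n$ is multiplied by
\begin{equation}\label{eq:fermi}
\frac1{1+\ee^{-s-n^{2m}Q(x)}},\qquad Q=\msf t\chi^m,\quad \msf t>0,\quad s\in\R.
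\end{equation}
We allow any real $m>1/2$. In the coordinate $u=\msf c_n\chi(x)$, this factor is exactly $\sigma_{s,\msf x_n}(u)$, where
\[
\sigma_{s,\msf x}(u):=\frac1{1+\exp(-s-(4u/\msf x^2)^m)},\qquad \msf x_n:=\Bigl(\frac{4\msf c_n}{n^2\msf t^{1/m}}\Bigr)^{1/2}.
\]
The thinned region has length at most of the order of $R_s:=(1+\max(-s,0))^{1/m}$. These symbols are monotone, and this leads to an estimate that remains effective past the threshold $n^{4/3}$.

\begin{theorem}\label{thm:fermi}
Let Assumption~\ref{ass} hold and fix $L>0$. There are $c,C,n_0>0$ such that for all $n\geq n_0$ and $s\geq-cn^{2m}$, the symbol $\sigma=\sigma_{s,\msf x_n}$ satisfies
\begin{align}
|\msf K_n^\sigma(u,v)-\msf K^\sigma(u,v)|&\leq C\,\frac{R_s}{n^2}\,\bigl(\min(u,1)\min(v,1)\bigr)^{\alpha/2},\qquad 0<u,v\leq LR_s,\label{eq:fermi1}\\
|\log\msf L_n^\sigma-\log\msf L^\sigma|&\leq C\min(1,\ee^{-s})\,\frac{R_s^2}{n^2}.\label{eq:fermi2}
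\end{align}
\end{theorem}

Let us compare this with \cite[Theorems 2.4 and 2.6]{MSZ}. There $V$ is a one-cut regular polynomial, $m$ is an integer, $s\geq s_0$, the variables $u,v$ stay in a compact subset of $(0,\infty)$, and the scale is $\msf c_Vn^2$ with $\msf c_V=\pi^2\kappa_0^2$. In that setting $\msf c_n/n^2\to\msf c_V$. To see this, take traces in \eqref{eq:main2} with $\sigma\equiv1$, $\chi(x)=x$ and $R=\msf c_nt$, and let $n\to\infty$ and then $t\to0$. By uniqueness of limits, $\msf K^{\sigma_{s,\msf x}}$ is therefore the kernel $\msf K_\alpha(\cdot,\cdot\mid s,\msf x)$ that is built in \cite{MSZ} from the nonlocal integrable equation. So \eqref{eq:fermi1} shows that this equation describes the conditional ensemble whenever $s\geq-o(n^{2m})$. For $s\geq s_0$, the error $\Boh(\ee^{-s}/n)$ obtained there for the multiplicative statistic becomes $\Boh(\ee^{-s}/n^2)$. We use \cite{MSZ} only for this identification, and not in any proof.

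\begin{remark}
The scale \eqref{eq:cn} is needed for the rate $n^{-2}$. For $V(x)=x$ one has $\msf c_V=1$ and $\msf c_n=n^2+\alpha n/2+\Boh(1)$. With the scale $n^2$, the undeformed kernel then has the correction term $\frac{\alpha}{2n}J_\alpha(2\sqrt u)J_\alpha(2\sqrt v)$, as is known from \cite{Bor,LMZ}. The error term $\Boh(\ee^{-s}n^{-\kappa}+n^{-2})$ stated in \cite[Theorem 2.4]{MSZ} with the scale $\msf c_Vn^2$ therefore cannot hold for $\alpha\neq0$, as one sees by letting $s\to+\infty$. This does not affect the limit found there.
\end{remark}

\begin{remark}
Multiplying $\mu_n$ by any function with values in $[0,1]$ that equals $1$ on a fixed neighborhood of the origin can only increase $k_n(x,x)$. It therefore preserves Assumption~\ref{ass}, uniformly over such functions. Consequently \eqref{eq:fermi1} needs no condition on $Q$ away from the origin, not even the positivity assumed in \cite{MSZ}. One absorbs that part of \eqref{eq:fermi} into $\mu_n$, sets $\chi=\infty$ there, and computes $\msf c_n$ for the new measure.
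\end{remark}

Our last result shows that \eqref{eq:main1}, \eqref{eq:main3} and the range of $s$ are optimal under Assumption~\ref{ass}.

\begin{prop}\label{prop:sharp}
Let $\mu_n$ be Lebesgue measure on $[0,1]$ and $\chi(x)=x$, so that $\alpha=0$ and $\msf c_n=n^2$.
\begin{enumerate}[\rm(i)]
\item For $R<n^2$ and $\sigma=1_{[R,\infty)}$ we have $\log\msf L^\sigma-\log\msf L_n^\sigma\geq R^2/(2n^2)$.
\item There are $c,C>0$ such that for $C\leq R\leq cn^{4/3}$, some symbol $\sigma$ of range $R$ and some $u\in(0,R]$ satisfy $\msf K_n^\sigma(u,u)\geq(1+R^{3/2}/n^2)\,\msf K^\sigma(u,u)>0$.
\item Let $Q(x)=x^m$ with $m>1$, and let $s=-(rn^2)^m$ with $r\in(0,1)$ fixed. Then the left-hand side of \eqref{eq:fermi1} at $u=v=rn^2+1$ has a positive limit.
\end{enumerate}
\end{prop}

\subsection*{Organization of the paper}
Section~\ref{sec:rhp} contains the a priori analysis of the RHP with an arbitrary symbol. In Section~\ref{sec:match} we match its solution with a model, and in Section~\ref{sec:kernel} we draw the consequences for kernels. The theorems are proved in Section~\ref{sec:concl}. Appendix~\ref{app:cd} contains the bounds on the CD kernel from which the analysis starts, and Appendix~\ref{app:leg} proves Proposition~\ref{prop:sharp}.

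\subsection*{About the notation}
The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, $R$, $s$ or the symbol, and the same applies to $\Boh$ and $\asymp$. We always take $n$ large. The disk $|z|<r$ is $D_r$. A \emph{real conformal map} is an injective analytic map $\psi$ on such a disk, real on the real axis, with $\psi(0)=0$ and $\psi'(0)>0$. Powers are principal, and $\st=\operatorname{diag}(1,-1)$. For a $2\times2$ matrix $\mb F$, we write $|\mb F|$ for the largest modulus of an entry and set
\[
\|\mb F\|_\rho:=|\rho^{\st/4}\mb F\rho^{-\st/4}|=\max\bigl(|\mb F_{11}|,\ |\mb F_{22}|,\ \rho^{1/2}|\mb F_{12}|,\ \rho^{-1/2}|\mb F_{21}|\bigr).
\]

\section{The RHP for OPs with an arbitrary symbol}\label{sec:rhp}

\subsection{The matrix of OPs}
We rescale the half-line by the factor $\msf c_n$. Let $\nu_n$ be the image of $\msf c_n^{\alpha+1}\mu_n$. On $[0,\delta\msf c_n]$ it has the density
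\[
w(z):=z^\alpha\ee^{-U(z)},\qquad U(z):=nV_n(z/\msf c_n).
\]
Let $a\geq1$, and let $\tau:[0,\infty)\to[0,1]$ be a Borel function equal to $1$ on $(a,\infty)$. Put $\nu:=\tau\nu_n$ and let $k$ be its CD kernel. Recall that $k(z,\bar z)$ is the maximum of $|P(z)|^2/\int|P|^2\dd\nu$ over $\deg P<n$. Proposition~\ref{prop:cd} therefore gives $\msf c_n\asymp n^2$ and, for $a\leq\rho\leq cn^2$,
\begin{equation}\label{eq:kbounds}
k(z,\bar z)|w(z)|\geq c\rho^{-1/2}\quad(|z|=\rho),\qquad k(z,\bar z)\leq\ee^{C\sqrt\rho}\quad(|z|\leq\rho).
\end{equation}
We also have $|U(z)|+\rho|U'(z)|\leq C\sqrt\rho$ for $|z|\leq\rho$.

Let $A$ be a real OP of degree $n$ for $\nu$, whose normalization will be chosen later. Set $q(z):=k(z,0)/A(0)$ and $B(z):=zq(z)$. Then $q$ is an OP of degree $n-1$ for $x\,\dd\nu(x)$, and the CD formula reads
\begin{equation}\label{eq:CD}
k(z,z')=\frac{B(z)A(z')-A(z)B(z')}{z-z'}.
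\end{equation}
With $\wt A(z):=\int\frac{A(x)}{x-z}\dd\nu(x)$ and $\wt B(z):=\int\frac{B(x)}{x-z}\dd\nu(x)$, define
\begin{equation}\label{eq:Psi}
\bPsi(z):=\begin{pmatrix}A(z)&\wt A(z)\\B(z)&\wt B(z)\end{pmatrix}(-z)^{\alpha\st/2}\ee^{-U(z)\st/2},\qquad z\in D_{\delta\msf c_n}\setminus[0,\infty).
\end{equation}
This is the solution of the RHP of \cite{FIK}, up to explicit factors. By \eqref{eq:CD}, $\det\bPsi=\int k(x,z)\dd\nu(x)=1$. Across $(a,\delta\msf c_n)$ the matrix $\bPsi$ has the constant jump $\left(\begin{smallmatrix}\ee^{-\pi\ii\alpha}&2\pi\ii\\0&\ee^{\pi\ii\alpha}\end{smallmatrix}\right)$.

\subsection{Behavior on an annulus}
By a \emph{phase} we mean a series $g(z)=\sum_{j\in\mathbb Z}g_j(-z)^{j+1/2}$ with real coefficients. We write $g_+$ and $g_-$ for its parts with $j\geq0$ and $j<0$, and put $[g]_\rho:=\sum_j|g_j|\rho^{j+1/2}$. Note that
\begin{equation}\label{eq:fourier}
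\re g(-\rho\ee^{\ii\vartheta})=\sum_{j\geq0}\bigl(g_j\rho^{j+1/2}+g_{-j-1}\rho^{-j-1/2}\bigr)\cos\bigl((j+\tfrac12)\vartheta\bigr),\qquad|\vartheta|<\pi.
\end{equation}

\begin{prop}\label{prop:annulus}
There are constants $\Lambda,C$ such that, if $\Lambda\leq a\leq n^2/\Lambda^3$, one can choose the normalization of $A$ and a phase $g$ so that the following holds for $\Lambda a\leq\rho\leq n^2/\Lambda$.
\begin{enumerate}[\rm(i)]
\item We have $[g]_\rho\leq C\sqrt\rho$ and $g(-\rho)\geq\frac14\log\rho-C$, and for $|z|=\rho$,
\begin{equation}\label{eq:wkb}
\bPsi(z)=\rho^{-\st/4}\mb M(z)\ee^{\re g(z)\st},\qquad|\mb M(z)|+|\mb M(z)^{-1}|\leq C.
\end{equation}
\item For $|z|=\rho$ we have $\|\bPsi'(z)\bPsi(z)^{-1}\|_\rho\leq C\rho^{-1/2}$.
\item The function $\msf e:=\bigl(\tau w\,(\rho^{-1/2}A^2+\rho^{-3/2}B^2)\bigr)^{1/2}$ satisfies $\int_0^\rho\msf e^2\dd x\leq C$, and $\msf e(x)^2\leq C\tau(x)w(x)k(x,x)$ for $0<x\leq\rho$.
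\item If $\tau$ is nondecreasing, then also $\msf e(x)^2\leq C\sqrt\rho/x$ for $0<x\leq\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We start from the annulus $a<|z|<cn^2$, with $a$ large, and shrink it by a constant factor at both ends a bounded number of times, without further mention. Write $\rho=|z|$ and $\ell=\sin(\frac12\arg z)$, where $0<\arg z<2\pi$. For $x\geq0$,
\[
\ell\,(x+\rho)\leq|x-z|\leq x+\rho,\qquad\im\frac{\ee^{\ii(\arg z)/2}}{x-z}=\frac{\ell\,(x+\rho)}{|x-z|^2}.
\]
Hence the Stieltjes transform $G$ of any positive measure on $[0,\infty)$ satisfies
\begin{equation}\label{eq:stieltjes}
\ell\,G(-\rho)\leq|G(z)|\leq\ell^{-1}G(-\rho).
\end{equation}
Moreover, $G(-\rho)$ is nonincreasing and $\rho G(-\rho)$ is nondecreasing. We will also use the following fact.
\begin{itemize}
\item[$(\ast)$] Let $f$ be analytic off the real axis in $r/2\leq|z|\leq2r$, with $|f|\leq\ell^{-3}$. Suppose that $f$ either is analytic across the positive axis, or has continuous boundary values there that are bounded by $1$. Then $|f|\leq C$ on $|z|=r$.
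\end{itemize}
To prove it, apply the maximum principle to $r^{-6}(z-r/2)^3(z-2r)^3f(z)$ in the right half of this annulus.

\smallskip
\emph{Step 1: continuation across the positive axis.} We treat two cases together:
\[
(p,\wt p,\nu_p,\omega)=(A,\wt A,\nu,w)\qquad\text{and}\qquad(p,\wt p,\nu_p,\omega)=(q,\wt B,x\nu,zw).
\]
By orthogonality, $P(z)\wt p(z)=\int\frac{Pp}{x-z}\dd\nu_p$ whenever $\deg P\leq\deg p$. In particular, $G=G_p:=p\wt p$ is the Stieltjes transform of $p^2\nu_p$. Taking for $P$ the extremal polynomial for $k(z,\bar z)$ and using the Cauchy-Schwarz inequality in $L^2(\nu)$, we get
\[
k(z,\bar z)|\wt A(z)|^2\leq\int\frac{A^2\dd\nu}{|x-z|^2}\leq\frac{G_A(-\rho)}{\ell^2\rho},\qquad
k(z,\bar z)|\wt B(z)|^2\leq\int\frac{x^2q^2\dd\nu}{|x-z|^2}\leq\frac{G_q(-\rho)}{\ell^2}.
\]
By \eqref{eq:kbounds}, in both cases the function $T:=\wt p^{\,2}/\omega$ satisfies
\begin{equation}\label{eq:T}
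|T(z)|\leq C\ell^{-2}\rho^{-1/2}G(-\rho).
\end{equation}
Define $S:=T\mp2\pi\ii G$ for $\pm\im z>0$. On the positive axis the boundary values of $\wt p$ satisfy $\wt p_+-\wt p_-=2\pi\ii\omega p$, so both boundary values of $S$ equal $\wt p_+\wt p_-/\omega=|\wt p_\pm|^2/\omega$. Thus $S$ is analytic across the positive axis, and $(\ast)$ gives $|S|\leq CG(-\rho)$. On the axis we obtain
\begin{equation}\label{eq:axis}
\pi^2\omega p^2\leq|\wt p_\pm|^2/\omega\leq CG(-\rho).
\end{equation}
Hence $|G_\pm|\leq CG(-\rho)$ there. A second use of $(\ast)$ shows that throughout the annulus
\begin{equation}\label{eq:SGT}
|S|+|G|+|T|\leq CG(-\rho).
\end{equation}

\smallskip
\emph{Step 2: the function $\mathfrak m(\rho):=\sqrt\rho\,G(-\rho)$ is constant up to bounded factors.} By monotonicity, $\mathfrak m(t)\leq\mathfrak m(\rho)\max(t/\rho,\rho/t)^{1/2}$. Let $f(z):=z^{1/2}S(z)$. In the jump of $f$ across the negative axis the terms with $G$ cancel, so by \eqref{eq:T} the jump at $-t$ is $\Boh(t^{-1/2}\mathfrak m(t))$. Let $a'<b'$ be the current radii of the annulus. For $2a'\leq\rho\leq b'/2$, Cauchy's formula and \eqref{eq:SGT} give
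\begin{align*}
\rho|f'(\ii\rho)|&\leq C\Bigl(\mathfrak m(a')\frac{a'}\rho+\mathfrak m(b')\frac\rho{b'}+\int_{a'}^{b'}\frac{\rho\,\mathfrak m(t)\,\dd t}{\sqrt t\,(t+\rho)^2}\Bigr)\\
&\leq C\mathfrak m(\rho)\Bigl(\sqrt{a'/\rho}+\sqrt{\rho/b'}+\frac{1+\log\rho}{\sqrt\rho}\Bigr).
\end{align*}
Since $a$ is large, \eqref{eq:stieltjes} and \eqref{eq:T} show that $|f(\ii\rho)|\asymp\mathfrak m(\rho)$. The last bracket has a bounded integral with respect to $\dd\rho/\rho$. So the variation of $\log|f(\ii\rho)|$ is at most $C$, which proves the claim.

\smallskip
\emph{Step 3: normalization.} Replacing $A$ by $\lambda A$ multiplies $G_A$ by $\lambda^2$ and $G_q$ by $\lambda^{-2}$. We choose $\lambda$ so that $G_A(-\rho)\asymp G_q(-\rho)\asymp\mathfrak m_0\rho^{-1/2}$ for a single number $\mathfrak m_0$. At $z=-\rho$, the real numbers $A\wt B$ and $-B\wt A$ have sum $1$ and product $\rho G_AG_q\asymp\mathfrak m_0^2$. Hence $\mathfrak m_0\leq C$. On the positive axis, \eqref{eq:axis} gives
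\[
1\leq|A\wt B_\pm|+|B\wt A_\pm|\leq\frac2{\pi w}|\wt A_\pm\wt B_\pm|\leq C\mathfrak m_0.
\]
Thus $\mathfrak m_0\asymp1$, and
\begin{equation}\label{eq:twosided}
G_A(-\rho)\asymp G_q(-\rho)\asymp\rho^{-1/2},\qquad|\wt A_\pm(\rho)|^2\asymp\rho^{-1/2}w(\rho),\qquad|\wt B_\pm(\rho)|^2\asymp\rho^{1/2}w(\rho).
\end{equation}
It also follows that $-B\wt A\asymp1$ on the negative axis.

Let $y_j>0$ be the zeros of $A$. By \eqref{eq:CD}, $H:=q/A=\sum_j\gamma_j/(y_j-z)$ with $\gamma_j=k(y_j,y_j)/(y_jA'(y_j)^2)>0$. The function $\varpi(\rho):=\rho H(-\rho)$ is concave, and it equals $-B\wt A/G_A$ at $-\rho$. So $\varpi(\rho)\asymp\sqrt\rho$, and comparing $\rho$ with a large fixed multiple of $\rho$ gives $\varpi'(\rho)\asymp\rho^{-1/2}$. Again by \eqref{eq:CD},
\begin{equation}\label{eq:Ak}
k(z,\bar z)=|A(z)|^2\sum_j\frac{\gamma_jy_j}{|y_j-z|^2}\geq\varpi'(\rho)|A(z)|^2,\qquad|z|\leq\rho,
\end{equation}
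with equality at $z=-\rho$. Finally, $\wt B/\wt A=G_q/(G_AH)$, so \eqref{eq:stieltjes} gives $(\rho^{-1/2}|\wt B/\wt A|)^{\pm1}\leq C\ell^{-3}$. By \eqref{eq:twosided} and $(\ast)$, we conclude that $|\wt B|\asymp\rho^{1/2}|\wt A|$ throughout the annulus.

\smallskip
\emph{Step 4: proof of (i) and (ii).} The function $h:=-\log\bigl(\rho^{1/4}|\wt A||w|^{-1/2}\bigr)$ is harmonic in the annulus cut along the positive axis, and $h(\bar z)=h(z)$. Since $A=G_A/\wt A$ and $B=zG_q/\wt B$, Step 3 and \eqref{eq:SGT} give \eqref{eq:wkb} with $h$ in place of $\re g$. The bound on $\mb M^{-1}$ follows from $\det\mb M=1$.

We have $\ee^{-2h}=\rho^{1/2}|T|$ for $p=A$. Hence $h\geq-C$ by \eqref{eq:SGT}, and $h(-\rho)\geq\frac14\log\rho-C$ by \eqref{eq:T}. From $\wt A=G_A/A$, \eqref{eq:stieltjes}, \eqref{eq:Ak} and \eqref{eq:kbounds} we get $h\leq C\sqrt\rho+\log(1/\ell)$. On the cut, $h$ is continuous and $\Boh(1)$ by \eqref{eq:twosided}.

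Let $h_0=\Boh(1)$ be the bounded harmonic function in $\C\setminus[0,\infty)$ whose boundary values are $h$ on the cut and $0$ on the rest of the half-line. Then $h-h_0$ is symmetric and vanishes on the cut. By separation of variables it has the form \eqref{eq:fourier}, and this defines $g$. The mean of $|h-h_0|$ on $|z|=\rho$ is $\Boh(\sqrt\rho)$, and therefore so is each coefficient in \eqref{eq:fourier}. Using this at the two ends $a',b'$ of the annulus, where $b'\geq4a'$, we find
\[
|g_j|\,b'^{\,j+1/2}\leq C\sqrt{b'},\qquad|g_{-j-1}|\,a'^{\,-j-1/2}\leq C\sqrt{a'},\qquad j\geq0.
\]
After one more shrinking this gives $[g]_\rho\leq C\sqrt\rho$ and $|g'|\leq C\rho^{-1/2}$, and (i) is proved.

For (ii), continue $\bPsi$ analytically from $z$ to the disk $|z'-z|\leq\sqrt\rho$. If the disk misses the cut, then $\re g$ varies by $\Boh(1)$ on it. If it meets the cut, then $\re g=\Boh(1)$ on it, and the continuation differs from $\bPsi$ only by the constant jump. In both cases \eqref{eq:wkb} gives $\|\bPsi(z')\bPsi(z)^{-1}\|_\rho\leq C$, and (ii) is Cauchy's estimate.

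\smallskip
\emph{Step 5: proof of (iii) and (iv).} The integral bound follows from $\int_{[0,2\rho]}p^2\dd\nu_p\leq3\rho G_p(-\rho)\leq C\sqrt\rho$. For $0<x\leq\rho$, \eqref{eq:Ak} gives $A(x)^2\leq C\rho^{1/2}k(x,x)$. By \eqref{eq:CD} and the case of equality in \eqref{eq:Ak},
\[
B(x)=-\varpi(\rho)A(x)+(x+\rho)\frac{k(x,-\rho)}{A(-\rho)},\qquad\frac{k(x,-\rho)^2}{A(-\rho)^2}\leq\varpi'(\rho)k(x,x).
\]
So $B(x)^2\leq C\rho^{3/2}k(x,x)$, and (iii) follows.

For (iv) we localize the classical argument for monotone weights in \cite[Theorem 7.2]{Sze}. Let $\varphi(y):=\min(y,2\rho-y)$ on $[x,2\rho]$, and $\varphi:=0$ elsewhere. Since $\tau$ is nondecreasing, integration by parts gives
\[
x\,\tau(x)\omega(x)p(x)^2\leq-\int_x^{2\rho}(\varphi\omega p^2)'\tau\,\dd y
=-\int_x^{2\rho}\Bigl(\varphi'+\varphi\frac{\omega'}\omega\Bigr)p^2\dd\nu_p-2\int\varphi pp'\dd\nu_p.
\]
The bracket is $\Boh(\sqrt\rho)$, so the first term is $\Boh(\rho)$. Let $y_j$ now be the zeros of $p$. By orthogonality $\int p^2(y-y_j)^{-1}\dd\nu_p=0$. As the only jump of $\varphi$ is upward,
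\[
-\int\varphi pp'\dd\nu_p=-\sum_j\int\frac{\varphi(y)-\varphi(y_j)}{y-y_j}\,p^2\dd\nu_p\leq C\sum_j\int\frac{\rho^2p^2\,\dd\nu_p}{(y+\rho)(y_j+\rho)}
=C\rho^2G_p(-\rho)\frac{\dd}{\dd\rho}\log|p(-\rho)|.
\]
The function $\log|p(-\rho)|$ is concave, and it is $\Boh(\sqrt\rho)$ because $p=G_p/\wt p$ and $h(-\rho)=\Boh(\sqrt\rho)$. So its derivative is $\Boh(\rho^{-1/2})$. Altogether $x\tau\omega p^2\leq C\rho$ in both cases. This means $x\tau wA^2\leq C\rho$ and $\tau wB^2\leq C\rho$, which gives (iv).
\end{proof}

From now on $\bPsi$ is normalized as in Proposition~\ref{prop:annulus}. Using the bound on $[g]_\rho$ at the two ends of the annulus, we get
\begin{equation}\label{eq:gpm}
[g_-]_\rho\leq Ca\rho^{-1/2},\qquad|g_0|\leq C,\qquad\bigl[g_+-g_0\sqrt{-z}\bigr]_\rho\leq C\rho^{3/2}/n^2.
\end{equation}

\subsection{Comparison of two solutions}
Let $\bPsi_1,\bPsi_2$ be two matrices of the form \eqref{eq:Psi}, with symbols $\tau_1,\tau_2$ and phases $g^{(1)},g^{(2)}$. If $\psi$ is a real conformal map with $|\psi(z)/z|\asymp1$, then $\bPsi_1\circ\psi$ again satisfies \eqref{eq:wkb}, with the phase $g^{(1)}\circ\psi$. In the next lemma, disks are understood to lie where the weights are analytic, and annuli where \eqref{eq:wkb} holds.

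\begin{lemma}\label{lem:compare}\leavevmode
\begin{enumerate}[\rm(i)]
\item Suppose that both matrices come from the same $\nu_n$, and $\tau_1=\tau_2=1$ on $(a,\infty)$. Then $\mb X:=\bPsi_1\bPsi_2^{-1}$ extends analytically to $\overline\C\setminus[0,a]$, and $\mb X_{12}(\infty)=0$. The phase $d:=g^{(1)}-g^{(2)}$, considered on $\rho\leq|z|\leq25\rho$, satisfies
\[
[d_+]_\rho\leq2[d_-]_\rho+C.
\]
\item Suppose that $\tau_2=\tau_1\circ\psi$ on $[0,r)$, with $\psi$ as above defined on $D_r$. The two ensembles may be different. Then $\mb F:=(\bPsi_1\circ\psi)\bPsi_2^{-1}$ is analytic in $D_r$, and $\mb F_{21}(0)=0$. The phase $d:=g^{(1)}\circ\psi-g^{(2)}$, considered on $\rho/25\leq|z|\leq\rho<r$, satisfies
\[
[d_-]_\rho\leq2[d_+]_\rho+C.
\]
\end{enumerate}
On the annulus we have $\|\mb X(z)\|_{|z|}\asymp\ee^{|\re d(z)|}$ in case \textup{(i)}, and $\|\mb F(z)\|_{|z|}\asymp\ee^{|\re d(z)|}$ in case \textup{(ii)}.
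\end{lemma}

\begin{proof}
The last assertion is immediate from \eqref{eq:wkb}. Put $d^*(\rho):=\max_{|z|=\rho}|\re d|\leq[d]_\rho$.

(i) For $\deg P\leq n$, orthogonality gives $P(z)\wt A(z)=\int\frac{PA}{x-z}\dd\nu$, and the same holds for $\wt B$ up to an additive constant. Hence
\[
\mb X(z)=\mb X(\infty)+\int\begin{pmatrix}A_1(x)\\B_1(x)\end{pmatrix}\begin{pmatrix}-B_2(x)&A_2(x)\end{pmatrix}\frac{\tau_1(x)-\tau_2(x)}{x-z}\,\dd\nu_n(x),
\]
where $\mb X(\infty)$ is real and $\mb X_{12}(\infty)=0$. By the maximum principle, applied to $z\mb X_{12}$ and to the other three entries, $\max_{|z|=\rho}\|\mb X\|_\rho$ is nonincreasing in $\rho$. So $d^*(25\rho)\leq d^*(\rho)+C$. Each coefficient in \eqref{eq:fourier} for $d$ at radius $25\rho$ is at most $2d^*(25\rho)$ in modulus. Therefore
\[
|d_j|(25\rho)^{j+1/2}\leq2d^*(25\rho)+[d_-]_\rho\leq2[d_+]_\rho+3[d_-]_\rho+C,\qquad j\geq0.
\]
Multiply by $25^{-j-1/2}$ and sum. Since $\sum_{j\geq0}25^{-j-1/2}<1/4$, the claim follows.

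(ii) Let $r'<r$ and $\mathcal C(z):=\int_0^{r'}\tau_2(x)x^\alpha(x-z)^{-1}\dd x$. In $D_{r'}$, each of $\bPsi_2$ and $\bPsi_1\circ\psi$ has the form
\[
\mb E(z)\begin{pmatrix}1&\mathcal C(z)\\0&1\end{pmatrix}(-z)^{\alpha\st/2},\qquad\mb E\text{ analytic},\quad\det\mb E=1,\quad\mb E_{21}(0)=0.
\]
For $\bPsi_2$, this follows by subtracting from the analytic factor in each Cauchy integral its value at $z$, and from $B(0)=0$. For $\bPsi_1\circ\psi$ one first changes variables, and notes that $\frac{\psi'(x)}{\psi(x)-\psi(z)}-\frac1{x-z}$ is analytic. So $\mb F$ is analytic and $\mb F_{21}(0)=0$. It follows that $\max_{|z|=\rho}\|\mb F\|_\rho$ is nondecreasing, and $d^*(\rho/25)\leq d^*(\rho)+C$. We conclude as in (i), with $d_+$ and $d_-$ interchanged.
\end{proof}

\section{Asymptotic analysis: matching with the model}\label{sec:match}

Our model is the Laguerre ensemble of $N$ particles with weight $x^\alpha\ee^{-Nx}$, where $N\geq n^2$. It satisfies Assumption~\ref{ass}, so Section~\ref{sec:rhp} applies to it. Its quantities carry a hat. All constants are independent of $N$, and we will let $N\to\infty$ only at the end. Throughout this section and the next, $R_0\leq R\leq cn^2$, where $R_0$ is a large constant and $c$ is small. We apply Proposition~\ref{prop:annulus} with $a=4R$. For the trivial symbol $1$ we take $a=\Lambda$ instead and use the superscript $\circ$.

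\begin{prop}\label{prop:match}
Let $\bPsi$ correspond to a symbol $\tau$ equal to $1$ on $(2R,\infty)$. There is a real conformal map $\psi$ on a disk $D_r$, $r\asymp n^2$, with
\[
\psi(z)=z\bigl(1+\Boh((R+|z|)/n^2)\bigr),
\]
that has the following property. If $\wh\bPsi$ is the model matrix with symbol $\tau\circ\psi^{-1}$, then $\mb F:=\bPsi\,(\wh\bPsi\circ\psi)^{-1}$ is analytic in $D_r$, and
\[
\sup_{D_r}\|\mb F\|_r\leq C,\qquad\mb F_{21}(0)=0,\qquad|\mb F_{21}'(0)|\leq C\min(R/n^2,1/n).
\]
\end{prop}

\begin{proof}
Analyticity and $\mb F_{21}(0)=0$ follow from Lemma~\ref{lem:compare}(ii) for any choice of $\psi$. The bound $\|\mb F\|_r\leq C$ implies $|\mb F_{21}'(0)|\leq C/n$ by Cauchy's estimate.

We first collect some estimates on phases. By \eqref{eq:gpm} and the lower bound in Proposition~\ref{prop:annulus}(i), used at a large fixed $\rho$, we have $g^\circ_0\asymp1$. Likewise $\beta:=\wh g^{\,\circ}_0\asymp1$. Next apply Lemma~\ref{lem:compare}(i) to $d=g-g^\circ$ at a radius $\asymp n^2$. Together with \eqref{eq:gpm}, this gives
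\begin{equation}\label{eq:d}
[d_-]_\rho\leq CR\rho^{-1/2},\qquad[d_+]_\rho\leq C\Bigl(1+\frac Rn\Bigr)\frac{\sqrt\rho}n,\qquad CR\leq\rho\leq cn^2.
\end{equation}
The same holds for the model, with $N$ in place of $n$. In particular, for every model symbol equal to $1$ on $(4R,\infty)$,
\begin{equation}\label{eq:modelphase}
\bigl[\wh g_+-\beta\sqrt{-z}\bigr]_\rho\leq C\qquad\text{for }\rho=\Boh(n^2).
\end{equation}

\smallskip
\emph{Step 1: the trivial symbol.} Write $g^\circ_+=\sqrt{-z}\,\gamma(z)$. Then $\gamma$ is bounded on $D_{cn^2}$ and $\gamma(0)\asymp1$. So $\psi_0:=z\gamma(z)^2/\beta^2$ is a real conformal map on a disk $D_{2r_0}$ with $r_0\asymp n^2$, on which $|\psi_0'/\psi_0'(0)-1|\leq1/10$. By \eqref{eq:gpm} and \eqref{eq:modelphase},
\begin{equation}\label{eq:psi0}
g^\circ=\beta\sqrt{-\psi_0}+\Boh(1)=\wh g^{\,\circ}\circ\psi_0+\Boh(1),\qquad C\leq|z|\leq r_0.
\end{equation}
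By Lemma~\ref{lem:compare}, $\mb F^\circ:=\bPsi^\circ(\wh\bPsi^\circ\circ\psi_0)^{-1}$ satisfies $\|\mb F^\circ\|_{r_0}\leq C$ on $D_{r_0}$.

By the choice \eqref{eq:cn} of the scale, $k^\circ(0,0)$ and $\wh k^\circ(0,0)$ both equal $\kappa:=1/(\Gamma(\alpha+1)\Gamma(\alpha+2))$. Insert the first column of $\bPsi^\circ=\mb F^\circ\,(\wh\bPsi^\circ\circ\psi_0)$ into \eqref{eq:CD} and let $z,z'\to0$. This yields
\begin{equation}\label{eq:origin}
\kappa=\psi_0'(0)^{\alpha+1}\kappa+\psi_0'(0)^\alpha\,\wh A^\circ(0)^2\,\mb F^\circ_{11}(0)\,(\mb F^\circ_{21})'(0).
\end{equation}
Here $0<\wh A^\circ(0)^2\leq C$ by \eqref{eq:Ak}, $|\mb F_{11}^\circ(0)|\asymp1$, and $(\mb F_{21}^\circ)'(0)=\Boh(1/n)$. Hence $\psi_0'(0)=1+\Boh(1/n)$. We may therefore replace $\psi_0$ by $\psi_0/\psi_0'(0)$ without affecting \eqref{eq:psi0} or the bound on $\mb F^\circ$. After this replacement, \eqref{eq:origin} shows that
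\begin{equation}\label{eq:F0}
\psi_0(z)=z\bigl(1+\Boh(|z|/n^2)\bigr),\qquad(\mb F^\circ_{21})'(0)=0.
\end{equation}

\smallskip
\emph{Step 2: the case $R^2\leq r_0/2$.} We take $\psi=\psi_0$ and $r=r_0$. By \eqref{eq:d}, the matrix $\mb X=\bPsi(\bPsi^\circ)^{-1}$ satisfies $\|\mb X\|_{R^2}\leq C$ on $|z|=R^2$. For $|z|\geq R^2$, the Schwarz lemma at infinity gives $\mb X_{21}=\Boh(R)$, $\mb X_{12}=\Boh(R/|z|)$ and $\mb X_{jj}=\mb X_{jj}(\infty)+\Boh(R^2/|z|)$. So there is a constant $\lambda$ with $|\lambda|\asymp1$ and
\[
\|\mb X(z)-\lambda^{\st}\|_{r_0}\leq CR/n\qquad\text{for }|z|\geq r_0/2.
\]
The same holds for $\wh{\mb X}=\wh\bPsi(\wh\bPsi^\circ)^{-1}$ with some $\wh\lambda$. Since $\mb F=\mb X\mb F^\circ(\wh{\mb X}\circ\psi_0)^{-1}$, we obtain
\[
\|\mb F-\lambda^{\st}\mb F^\circ\wh\lambda^{-\st}\|_{r_0}\leq CR/n
\]
on $|z|=r_0$, and hence in $D_{r_0}$. By \eqref{eq:F0} and Cauchy's estimate, $|\mb F_{21}'(0)|\leq CR/n^2$.

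\smallskip
\emph{Step 3: the case $R^2>r_0/2$.} Now $R\geq cn$, so it suffices to find $\psi$ for which $\|\mb F\|_r\leq C$. We do this by a conformal welding that removes the higher positive powers from the phase. Put $r_1:=r_0/10$. By \eqref{eq:d} and \eqref{eq:psi0}, on $r_1/1000\leq|\zeta|\leq4r_1$ we have
\[
g\circ\psi_0^{-1}(\zeta)=\beta\sqrt{-\zeta}+\Boh(R/n)=\beta\sqrt{-\zeta}\,\bigl(1+W(\zeta)/\zeta\bigr)^{1/2},
\]
where $W=\sum_jW_j\zeta^j$ is analytic, has real coefficients, and satisfies $|W|\leq CR$.

Consider the Banach algebra of real Laurent series with norm $\|f\|=\sum_j|f_j|r_1^j$, and let $\Pi$ be the projection onto the powers $j\geq1$. We have $|W_j|r_1^j\leq CR\,4^{-|j|}$, and $\|(1+f/\zeta)^j\|\leq2^{|j|}$ if $\|f\|\leq r_1/2$. So on this ball the map
\[
f\mapsto-\Pi\,W(\zeta+f)=-\Pi\sum_jW_j\zeta^j(1+f/\zeta)^j
\]
is bounded by $CR$ and has Lipschitz constant at most $CR/r_1$. As $R\leq cn^2$ with $c$ small, it has a fixed point $f$, and $\|f\|\leq CR$. Then $\psi_1:=\zeta+f$ is a real conformal map on $D_{r_1/2}$, and $\psi_1(\zeta)=\zeta(1+\Boh(R/n^2))$. Set $\psi:=\psi_1^{-1}\circ\psi_0$. On $r_1/200\leq|\zeta|<r_1/2$,
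\[
g\circ\psi^{-1}(\zeta)=\beta\sqrt{-\zeta}\,\Bigl(\frac{\psi_1(\zeta)+W(\psi_1(\zeta))}\zeta\Bigr)^{1/2}.
\]
The quotient is $1+\Boh(R/n^2)$. By the fixed point equation, its Laurent series consists of $1$ and negative powers. It thus extends analytically to infinity and stays close to $1$, so its square root has the same form. In other words, $(g\circ\psi^{-1})_+=\beta\sqrt{-\zeta}$.

By \eqref{eq:modelphase}, the phase $d=g\circ\psi^{-1}-\wh g$ has $[d_+]_{r_1/4}\leq C$. Lemma~\ref{lem:compare}(ii) then gives $[d_-]_{r_1/4}\leq C$ as well. So $\|\mb F\circ\psi^{-1}\|_{r_1}\leq C$ on $D_{r_1/4}$, and the proposition holds with $r=r_1/8$.
\end{proof}

\section{Consequences for the kernel}\label{sec:kernel}

In this section $\sigma=1$ on $(R,\infty]$, and we fix $\rho:=4\Lambda R$. By \eqref{eq:CD}, the pullback of the correlation kernel of $\tau\nu_n$ under a real conformal map $\phi$ is
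\begin{equation}\label{eq:pull}
\kappa_\phi(u,v)\,\frac{\det(\mb f(v),\mb f(u))}{u-v},\qquad
\mb f:=\Bigl(\sqrt{\tau w}\begin{pmatrix}A\\B\end{pmatrix}\Bigr)\circ\phi,\qquad
\kappa_\phi(u,v):=\frac{(u-v)\sqrt{\phi'(u)\phi'(v)}}{\phi(u)-\phi(v)}.
\end{equation}
Differences of such kernels will be estimated by the following lemma.

\begin{lemma}\label{lem:kernel}
Let $\mb f=(f_1,f_2)^T:(0,R]\to\R^2$ and $\msf e^2:=\rho^{-1/2}f_1^2+\rho^{-3/2}f_2^2$. Let $\mb N(u,v)$ be an analytic matrix function on $D_{2\rho}\times D_{2\rho}$ with $\mb N(u,u)=0$ and $\|\mb N\|_\rho\leq\eta$. Then the kernel
\[
\frac{\det(\mb f(v),\mb N(u,v)\mb f(u))}{u-v}
\]
is bounded in modulus by $C\eta\,\msf e(u)\msf e(v)$, and its trace norm is at most $C\eta\int_0^R\msf e^2$.
\end{lemma}

\begin{proof}
The function $\mb N/(u-v)$ is analytic, and its norm $\|\cdot\|_\rho$ is at most $C\eta/\rho$ on $D_{3\rho/2}\times D_{3\rho/2}$. So its Taylor coefficients in $(u/\rho,v/\rho)$ have total norm at most $C\eta/\rho$. The vector $\rho^{\st/4}\mb f$ has length $\sqrt\rho\,\msf e$. The kernel is therefore a sum of rank one kernels whose factors are bounded by $\msf e$, with coefficients of total modulus at most $C\eta$.
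\end{proof}

\subsection{Comparison in the conformal coordinate}
Let $\chi_n(z):=\msf c_n\chi(z/\msf c_n)$. The symbol $\tau=\sigma\circ\chi_n$ equals $1$ on $(2R,\infty)$. Take $\psi$ and $\mb F$ from Proposition~\ref{prop:match}, and for $0\leq t\leq1$ set
\[
\phi:=\psi\circ\chi_n^{-1},\qquad\phi_t(u):=u+t(\phi(u)-u).
\]
On $D_{8\rho}$ we have $\phi(u)=u(1+\Boh(R/n^2))$, and the same holds for $\chi_n^{-1}$. Let $\msf K_t$ be the pullback under $\phi_t$ of the model kernel with symbol $\sigma\circ\phi_t^{-1}$. Let $\mb f_t$ be the corresponding vector in \eqref{eq:pull}, and $\msf e_t$ the corresponding function in Lemma~\ref{lem:kernel}. By Proposition~\ref{prop:annulus}, on $(0,R]$,
\begin{equation}\label{eq:env}
\int_0^R\msf e_t^2\leq C,\qquad\msf e_t(u)^2\leq C\msf K_t(u,u),\qquad\msf e_t(u)^2\leq C\sqrt R/u\ \text{ if $\sigma$ is nondecreasing.}
\end{equation}

Put $\eta:=\min(\eps,\sqrt R/n)$. Proposition~\ref{prop:match} and Cauchy's estimates give $\|\mb F(0)\|_\rho\leq C$ and
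\[
\|\mb F(z)-\mb F(0)\|_\rho\leq C\bigl(R/n^2+\sqrt R\,|\mb F_{21}'(0)|\bigr)\leq C\eta,\qquad|z|\leq4\rho.
\]
The kernel $\msf K_n^\sigma$ is \eqref{eq:pull} for the map $\chi_n^{-1}$, and its vector is $(\mb F\circ\chi_n^{-1})\mb f_1$. Both $\kappa_{\chi_n^{-1}}$ and $\kappa_\phi$ are $1+\Boh(R/n^2)$, and they equal $1$ on the diagonal. We apply Lemma~\ref{lem:kernel} with
\[
\mb N=\kappa_{\chi_n^{-1}}\,\mb F(\chi_n^{-1}(v))^{-1}\mb F(\chi_n^{-1}(u))-\kappa_\phi\mb I
\]
and obtain
\begin{equation}\label{eq:step1}
|\msf K_n^\sigma(u,v)-\msf K_1(u,v)|\leq C\eta\,\msf e_1(u)\msf e_1(v),\qquad\|\msf K_n^\sigma-\msf K_1\|_{1,R}\leq C\eta.
\end{equation}

\subsection{Removing the change of coordinate}
We claim that
\begin{equation}\label{eq:step2}
|\partial_t\msf K_t(u,v)|\leq C\eps\,\msf e_t(u)\msf e_t(v),\qquad\|\partial_t\msf K_t\|_{1,R}\leq C\eps.
\end{equation}
No smoothness of $\sigma$ is needed here. Indeed, the moments of $(1-\sigma\circ\phi_t^{-1})\wh w\,\dd x$ are smooth in $t$, as the substitution $x=\phi_t(u)$ shows. The same is then true of the OPs, and of their Cauchy transforms away from $[0,4R]$.

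Fix $t_0$, and let $\wh\bPsi_t$ be the model matrix with symbol $\sigma\circ\phi_t^{-1}$. For $t\neq t_0$, multiply it on the left by a constant matrix in $SL_2(\R)$ so that $\mb X_t:=\wh\bPsi_t\wh\bPsi_{t_0}^{-1}$ equals $\mb I$ at infinity. This does not change $\msf K_t$. By Lemma~\ref{lem:compare}(ii), the matrix
\[
\mb F_t:=(\wh\bPsi_t\circ\phi_t)(\wh\bPsi_{t_0}\circ\phi_{t_0})^{-1}
\]
is analytic in $D_{6\rho}$, and $\mb f_t=\mb F_t\mb f_{t_0}$. Let a dot denote $\partial_t$ at $t_0$, and write $\zeta=\phi_{t_0}(u)$. On $|\zeta|=4\rho$,
\[
\dot{\mb F}(u)=\dot{\mb X}(\zeta)+(\phi(u)-u)\,\wh\bPsi_{t_0}'(\zeta)\wh\bPsi_{t_0}(\zeta)^{-1}.
\]
As functions of $\zeta$, $\dot{\mb F}$ is analytic inside this circle, while $\dot{\mb X}$ is analytic outside and vanishes at infinity. So $\dot{\mb F}$ is the Cauchy integral of the last term. By Proposition~\ref{prop:annulus}(ii),
\[
\|\dot{\mb F}\|_\rho\leq C\,\frac{R^2}{n^2}\,R^{-1/2}=C\eps\qquad\text{on }D_{2\rho}.
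\]
Also $\partial_t\kappa_{\phi_t}=\Boh(R/n^2)$. Lemma~\ref{lem:kernel} with $\mb N=\partial_t[\kappa_{\phi_t}\mb F_t(v)^{-1}\mb F_t(u)]$ at $t=t_0$ proves \eqref{eq:step2}.

\subsection{Passing to the Bessel kernel}
By the Mehler-Heine formula $j^{-\alpha}L_j^{(\alpha)}(z/j)\to z^{-\alpha/2}J_\alpha(2\sqrt z)$ \cite[Theorem 8.1.3]{Sze}, the undeformed model kernel converges to \eqref{eq:J} as $N\to\infty$. After division by $(uv)^{\alpha/2}$, the convergence is locally uniform on $[0,\infty)^2$. The conditional kernel is obtained from the undeformed one by the resolvent formula \eqref{eq:Ksigma}, which here involves only a bounded interval. So, with $n,R,\sigma$ fixed, $\msf K_0\to\msf K^\sigma$ on $(0,R]^2$ in the same sense. In particular, \eqref{eq:kbounds} gives
\begin{equation}\label{eq:crude}
\msf K^\sigma(u,u)\leq\sigma(u)\,u^\alpha\ee^{C\sqrt R},\qquad0<u\leq R.
\end{equation}

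\begin{prop}\label{prop:compact}
Let $R_0\leq R\leq cn^2$ and $\sigma=1$ on $(R,\infty]$. Then $\Delta^\sigma:=\msf K_n^\sigma-\msf K^\sigma$ satisfies, for $0<u,v\leq R$,
\[
\|\Delta^\sigma\|_{1,R}\leq C\eps,\qquad|\Delta^\sigma(u,v)|\leq C\eps E(u)E(v),\qquad\|\Delta^\sigma(u,\cdot)\|_{L^2(0,R)}\leq C\eps E(u),
\]
where $E(u)^2:=\ee^{C\eps}\msf K^\sigma(u,u)$. If $\sigma$ is nondecreasing, $E(u)^2$ may be replaced by $\min(E(u)^2,\sqrt R/u)$.
\end{prop}

\begin{proof}
By \eqref{eq:step2}, \eqref{eq:env} and Gronwall's inequality, $\msf e_t(u)^2\leq C\ee^{C\eps}\msf K_0(u,u)$ for $0\leq t\leq1$. Integrate \eqref{eq:step2}, add \eqref{eq:step1}, and use \eqref{eq:env}. This gives all the claims with $\msf K_0$ in place of $\msf K^\sigma$. Now let $N\to\infty$, using lower semicontinuity for the trace norm.
\end{proof}

\section{Conclusion of main results}\label{sec:concl}

A symbol of range $R$ also has any larger range. We may therefore assume that $R\geq R_0$.

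\subsection{Proof of Theorem~\ref{thm:main}}
Along a path of symbols $\sigma_t$ for which $\xi:=\partial_t\log\sigma_t$ is bounded, differentiation of \eqref{eq:Ksigma} gives
\begin{equation}\label{eq:deform}
\partial_t\log\msf L^{\sigma_t}=\tr(\xi\msf K^{\sigma_t}),\qquad
\partial_t\msf K^{\sigma_t}(u,v)=-(\msf K^{\sigma_t}\xi\msf K^{\sigma_t})(u,v)\quad\text{if }\xi(u)=\xi(v)=0.
\end{equation}
We set $\xi=0$ wherever the symbol does not move. The same identities hold for finite $n$, where $\msf K_n^{\sigma_t}$ is an orthogonal projection of rank $n$. The first one is the deformation formula used in \cite{GS,MSZ}.

Suppose that $1-\sigma(u)\leq\theta(R/u)^2$ for $u>R$, where $\theta\leq1/2$. We keep track of $\theta$ for later use. Put $R_j:=2^jR$ and $\eps_j:=2^{3j/2}\eps$, and let $\sigma^{(j)}$ equal $\sigma$ on $[0,R_j]$ and $1$ elsewhere. Let $j_2$ be the last index for which Proposition~\ref{prop:compact} applies to $R_j$, so that $R_{j_2}\asymp n^2$. Let $j_1\leq j_2$ be the first index with $\eps_{j_1}\geq1$.

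We use the linear paths from $\sigma^{(j)}$ to $\sigma^{(j+1)}$ and from $\sigma^{(j)}$ to $\sigma$. On both of them, $\xi$ vanishes on $[0,R_j]$ and $|\xi|\leq2\theta4^{-j}$. All symbols on these paths lie between $\sigma$ and $2\sigma$. By the extremal property of reproducing kernels, the diagonal values of their kernels on $(0,R]$ agree up to a factor $2$. On the first path,
\begin{equation}\label{eq:dDelta}
\partial_t\Delta^{\sigma_t}=-\Delta^{\sigma_t}\xi\msf K_n^{\sigma_t}-\msf K^{\sigma_t}\xi\Delta^{\sigma_t}\qquad\text{on }(0,R]^2,
\end{equation}
and for $j<j_2$ Proposition~\ref{prop:compact} applies to $\Delta^{\sigma_t}$ with $R_{j+1}$ in place of $R$.

\smallskip
\emph{The pointwise bound.} Write $\Omega:=\sqrt{\msf K^\sigma(u,u)\msf K^\sigma(v,v)}$. A projection kernel satisfies $\|\msf K(\cdot,v)\|_{L^2}^2=\msf K(v,v)$. By Proposition~\ref{prop:compact} for $\sigma^{(0)}$, on all our paths $\msf K_n^{\sigma_t}(v,v)\leq C\ee^{C\eps}\msf K^\sigma(v,v)$. For $j<j_1$ we have $\eps_{j+1}\leq3$, so \eqref{eq:dDelta} is at most $C\theta4^{-j}\eps_{j+1}\Omega$ in modulus. These bounds add up to $C\theta\eps\,\Omega$. On the path from $\sigma^{(j_1)}$ to $\sigma$, each of the two kernels changes by at most $C\theta4^{-j_1}\ee^{C\eps}\Omega$, and $4^{-j_1}\leq\eps/\eps_{j_1}\leq\eps$. Hence
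\begin{equation}\label{eq:tail}
|\Delta^\sigma(u,v)-\Delta^{\sigma^{(0)}}(u,v)|\leq C\theta\eps\,\ee^{C\eps}\Omega,\qquad0<u,v\leq R.
\end{equation}
Together with Proposition~\ref{prop:compact} for $\sigma^{(0)}$, this proves \eqref{eq:main1}.

\smallskip
\emph{The trace norm.} For $j<j_2$, the norm $\|\cdot\|_{1,R}$ of \eqref{eq:dDelta} is at most $C4^{-j}\eps_{j+1}$. So $\|\Delta^{\sigma^{(j_2)}}\|_{1,R}\leq C\eps$. Since $\eps\leq n$, both kernels have trace at most $Cn$ on $(0,R)$ along the path from $\sigma^{(j_2)}$ to $\sigma$. By \eqref{eq:deform}, on this path each changes in trace norm by at most $Cn4^{-j_2}\leq CR^2/n^3\leq C\eps$. This proves \eqref{eq:main2}.

\smallskip
\emph{The multiplicative statistic.} We first go from $1$ to $\sigma^{(0)}$ along
\[
\sigma_t=\sigma^{(0)}+\ee^{-t}(1-\sigma^{(0)}),\qquad0\leq t<\infty.
\]
Here $\xi$ is supported in $[0,R]$ and $|\xi|\leq\min(1,\ee^{-t}/\sigma_t)$. Proposition~\ref{prop:compact}, \eqref{eq:crude} and $\eps\leq\sqrt R$ give
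\[
|\tr(\xi\Delta^{\sigma_t})|\leq C\eps\min\bigl(1,\ee^{C\sqrt R-t}\bigr).
\]
So this path contributes at most $C\eps\sqrt R=CR^2/n^2$ to $|\log\msf L_n^\sigma-\log\msf L^\sigma|$. The paths from $\sigma^{(j)}$ to $\sigma^{(j+1)}$, $j<j_2$, contribute at most $C\theta\sum_j4^{-j}\eps_{j+1}\leq C\theta\eps$.

On the last path, from $\sigma^{(j_2)}$ to $\sigma$, the quantity $\log\msf L_n^{\sigma_t}$ changes by at most $2\theta4^{-j_2}n\leq C\theta R^2/n^3$. For the limit kernel we have $\int_0^y\msf K^{\sigma_t}(u,u)\dd u\leq C\sqrt y$ for $y\geq R_{j_2}$. This follows from \eqref{eq:main2}, applied with range $y$ to a Laguerre ensemble whose size is a large multiple of $\sqrt y$. Since $|\xi(u)|\leq2\theta(R/u)^2$, a dyadic summation shows that $\log\msf L^{\sigma_t}$ also changes by at most $C\theta R^2/n^3$. This proves \eqref{eq:main3}. \qed

\subsection{Proof of Theorem~\ref{thm:conf}}
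By \eqref{eq:step1} and \eqref{eq:env}, the two estimates hold with $\msf K_1$ in place of $\wt{\msf K}$. The maps $\phi$ of Section~\ref{sec:kernel} depend on $N$, but they form a normal family. Along a subsequence they converge to a map $\phi$ with the stated properties. The kernel $\msf K_1$ is obtained by the resolvent formula, with symbol $\sigma$, from the pullback of the undeformed model kernel. That pullback converges to $\phi^*\msf J$ on $(0,R]^2$. Hence $\msf K_1\to\wt{\msf K}$, and the estimates pass to the limit. \qed

\subsection{Proof of Theorem~\ref{thm:fermi}}
Write $\sigma(u)=(1+\ee^{-s-\msf uu^m})^{-1}$, where $\msf u=(4/\msf x_n^2)^m\asymp1$. We may enlarge $L$, and we put $R:=LR_s$. For $u\geq R$,
\[
1-\sigma(u)\leq\min(1,\ee^{-s})\,\ee^{-\msf uu^m/2}\leq\theta(R/u)^2,\qquad\theta:=\min(1,\ee^{-s})\,\ee^{-\msf uR^m/2}\leq\tfrac12.
\]
Since $m>1/2$ and $\eps\leq\sqrt R$, \eqref{eq:crude} shows that the right-hand side of \eqref{eq:tail} is at most $Cn^{-2}(\min(u,1)\min(v,1))^{\alpha/2}$. It remains to estimate $\Delta^{\sigma^{(0)}}$.

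The symbol $\sigma^{(0)}$ is nondecreasing. We claim that the function in Proposition~\ref{prop:compact} satisfies
\[
\min\bigl(E(u)^2,\sqrt R/u\bigr)\leq CR^{-1/2}\min(u,1)^\alpha,\qquad0<u\leq R.
\]
If $\msf uu^m\geq R_s^m/2$, then $u\asymp R$, and the second entry of the minimum suffices. Otherwise $\sigma(u)\leq\ee^{1-R_s^m/2}$. Then \eqref{eq:crude} gives $E(u)^2\leq Cu^\alpha\ee^{C\sqrt R-cR^m}$, which suffices because $m>1/2$. As $\eps R^{-1/2}=R/n^2$, we obtain \eqref{eq:fermi1}.

For $s\leq1$, \eqref{eq:fermi2} is \eqref{eq:main3}. For $s\geq1$ we have $R=L$, and we repeat the proof of \eqref{eq:main3} with the linear path from $1$ to $\sigma^{(0)}$. On it $|\xi|\leq2\ee^{-s}$, so it contributes at most $C\ee^{-s}\eps$. All the other contributions carry the factor $\theta\leq\ee^{-s}$. \qed

\appendix

\section{Bounds for the Christoffel-Darboux kernel}\label{app:cd}

Here we work in the original variable, and write $V=V_n$.

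\begin{prop}\label{prop:cd}
Under Assumption~\ref{ass}, the following holds for large $n$.
\begin{enumerate}[\rm(i)]
\item If $\deg P<n$, $0<t\leq\delta/4$ and $|z|\leq t$, then
\[
|P(z)^2\ee^{-nV(z)}|\leq Ct^{-\alpha-1}\ee^{Cn\sqrt t}\int_{2t}^\delta|P|^2\dd\mu_n.
\]
\item If $|z|\leq c$, then $k_n(z,\bar z)|\ee^{-nV(z)}|\geq cn\,(|z|+n^{-2})^{-\alpha-1/2}$.
\end{enumerate}
In particular, $k_n(0,0)\asymp n^{2\alpha+2}$.
\end{prop}

\begin{proof}
(i) By Cauchy's estimates, a Taylor polynomial $T$ of $\ee^{-nV/2}$ of degree $\Boh(n)$ satisfies $|T\ee^{nV/2}-1|\leq1/2$ for $|z|\leq\delta$. Choose an integer $d=\Boh(n)$ larger than $\deg(PT)$. Let $\Phi$ map $\overline\C\setminus[2t,\delta]$ conformally onto the exterior of the unit disk, fixing $\infty$. Then $|\Phi(z)|\leq\ee^{C\sqrt t}$ for $|z|\leq t$. Cauchy's formula for $PT\Phi^{-d}$ gives
\[
|P(z)T(z)|\leq\frac2\pi\,\ee^{Cn\sqrt t}\int_{2t}^\delta|P(x)T(x)|\frac{\dd x}x.
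\]
Now use the Cauchy-Schwarz inequality and $\int_{2t}^\infty x^{-\alpha-2}\dd x\leq Ct^{-\alpha-1}$.

(ii) We construct a test polynomial by interpolation at zeros of the OP $p_n$ of degree $n$.

\emph{Zeros near the origin.} Let $y_j$ be the zeros of $p_n$, and let $\Pi$ be the projection onto the polynomials of degree less than $n$. For nonreal $z$, the operators $\Pi(x-z)^{-1}\Pi$ and $(\Pi(x-z)\Pi)^{-1}$ on the range of $\Pi$ agree on the multiples of $x-z$, which form a subspace of codimension one. So their traces differ by at most $2/|\im z|$. The functions $(x-z)^{-1}$ span a dense subspace of $C_0(\R)$. Hence $\E\sum_jf(x_j)-\sum_jf(y_j)=o(n)$ for every $f\in C_0(\R)$; compare \cite{Sim}.

Let $L$ be a large constant, depending only on $M$ and $\delta$. By Assumption~\ref{ass}(ii), there is a fixed $t<\delta/3$ such that $[t/2,3t]$ contains at least $Lnt$ zeros for all large $n$. One of them, call it $y$, has both neighbors within distance $C/n$. Let $P_0$ be the multiple of $p_n(z)/(z-y)$ for which $f_0:=P_0\ee^{-nV/2}$ satisfies $f_0(y)=1$. By the Chebyshev-Markov-Stieltjes inequalities \cite[Theorem 3.41.1]{Sze}, the Gauss quadrature weight of $y$ is at most the measure of the interval between its neighbors. Therefore $\int P_0^2\dd\mu_n\leq C$.

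On the circle $z=y\ee^{\ii\vartheta}$ we have
\[
|z-y_j|^2=(y-y_j)^2+2yy_j(1-\cos\vartheta),\qquad|\re V(z)-V(y)|\leq C_0y(1-\cos\vartheta).
\]
The second bound follows from the Taylor series of $V$, and $C_0$ depends only on $M$ and $\delta$. Each zero $y_j\neq y$ in $[t/2,3t]$ contributes at least an absolute constant times $1-\cos\vartheta$ to $\log|P_0(z)/P_0(y)|$, and the other zeros contribute nonnegative amounts. For $L$ large, we conclude that
\begin{equation}\label{eq:f0}
|f_0(z)|\geq\ee^{ny(1-\cos\vartheta)}=|\ee^{n(y-z)}|,\qquad|z|=y.
\end{equation}

\emph{A local test function.} Let $d=\lfloor\eta n\rfloor$ and $|z_0|\leq c$, where first $\eta$ and then $c$ are chosen small. Let $k_d^{\rm J}$ be the CD kernel of $x^\alpha\dd x$ on $[0,1]$. Its OPs have positive zeros, so
\[
k^{\rm J}_d(z_0,\bar z_0)\geq k^{\rm J}_d(|z_0|,|z_0|)\asymp d\,(|z_0|+d^{-2})^{-\alpha-1/2},
\]
by the classical estimate for Jacobi Christoffel functions \cite[Section 6.3]{Nev}. Let $P_1$ be the extremal polynomial, with $\int_0^1|P_1|^2x^\alpha\dd x=1$ and $|P_1(z_0)|^2=k_d^{\rm J}(z_0,\bar z_0)$. It is bounded by $C^d$ on the unit disk. Let $T_d$ be the Taylor polynomial of degree $d$ of the exponential function, and put
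\[
f_1(z):=(1-z/y)\,\ee^{-nz}T_d(nz)\,P_1(z).
\]
Then $|f_1|\leq|P_1|$ on $[0,y]$, and $|f_1(z_0)|\geq|P_1(z_0)|/4$ if $c$ is small compared with $\eta$ and $t$. On $|z|=y$ we have $|T_d(nz)P_1(z)|\leq(Cny/d)^d\leq\ee^{ny/2}$ if $\eta$ is small. By \eqref{eq:f0}, $|f_1/f_0|\leq|1-z/y|\,\ee^{-ny/2}$ on this circle. Consequently
\[
\mathcal I(z):=\frac1{2\pi\ii}\oint_{|\zeta|=y}\frac{f_1(\zeta)}{f_0(\zeta)}\frac{\dd\zeta}{\zeta-z}=\Boh(\ee^{-ny/2})
\]
for $|z|\leq y/2$. The same bound holds for all $z\geq0$, because then $|\zeta-y|\leq2|\zeta-z|$.

\emph{Interpolation.} Let $P$ be $P_0$ times the sum of the principal parts of $f_1/f_0$ in $D_y$. This is a polynomial of degree less than $n$. By the residue theorem,
\[
P=\ee^{nV/2}f_11_{D_y}-P_0\mathcal I\qquad\text{off the circle }|z|=y.
\]
Hence $\int|P|^2\dd\mu_n\leq C$. By (i), $|f_0(z_0)|\leq C\ee^{ny/4}$ if $c$ is small. So $P\ee^{-nV/2}-f_1$ is exponentially small at $z_0$, whereas $|P_1(z_0)|$ is bounded below. Now (ii) follows from $k_n(z_0,\bar z_0)\geq|P(z_0)|^2/\int|P|^2\dd\mu_n$.

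The last assertion follows from (i) with $t=n^{-2}$ and (ii) with $z=0$.
\end{proof}

\section{The Legendre ensemble: proof of Proposition~\ref{prop:sharp}}\label{app:leg}

In the coordinate $u=n^2x$, the CD kernel of Lebesgue measure on $[0,n^2]$ is
\[
k(u,v)=n^{-2}\sum_{j<n}(2j+1)P_j(1-2u/n^2)P_j(1-2v/n^2),
\]
where $P_j$ are the Legendre polynomials. Put $r=R/n^2$ and $\lambda=1/(1-r)$. By an affine change of variables, the CD kernel of $[R,n^2]$ is
\[
k^R(u,v)=\lambda\,k(\lambda(u-R),\lambda(v-R)).
\]

(i) The same change of variables gives $\msf L_n^\sigma=(1-r)^{n^2}$. Letting $n\to\infty$ with $R$ fixed, we get $\msf L^\sigma=\ee^{-R}$. The claim follows from $-\log(1-r)\geq r+r^2/2$.

(ii) Let $\sigma$ equal a constant $\eta>0$ on $[0,R]$, and $1$ elsewhere. As $u,\eta\to0$, the ratio $\msf K_n^\sigma(u,u)/\msf K^\sigma(u,u)$ tends to the ratio of $k^R(0,0)$ to its limit as $n\to\infty$. Clausen's formula and a telescoping sum give
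\[
P_j(1+2y)^2=\sum_{l\geq0}\binom{j+l}{2l}\binom{2l}l^2(y+y^2)^l,\qquad
\sum_{j<n}(2j+1)\binom{j+l}{2l}=\frac{n^2\prod_{i=1}^l(n^2-i^2)}{(l+1)(2l)!}.
\]
With $y=\lambda r$ we obtain
\[
k^R(0,0)=\sum_{l\geq0}\pi_l\,\lambda^{2l+1}\prod_{i=1}^l\Bigl(1-\frac{i^2}{n^2}\Bigr),\qquad\pi_l:=\frac{(2l)!\,R^l}{(l+1)\,l!^4}.
\]
Let $\langle\cdot\rangle$ be the average over $l$ with weights proportional to $\pi_l$. Since $\pi_l/\pi_{l-1}=2(2l-1)R/(l^2(l+1))$, we have $\langle l^p\rangle\sim(2\sqrt R)^p$ as $R\to\infty$, for each fixed $p$. The ratio in question is at least
\[
\Bigl\langle(1+2lr)\Bigl(1-\frac{(l+1)^3}{3n^2}\Bigr)\Bigr\rangle=1+\Bigl(4-\frac83+o(1)\Bigr)\eps+\Boh(\eps^2),
\]
where $o(1)$ refers to $R\to\infty$. This exceeds $1+\eps$ when $R$ is large and $\eps$ is small.

(iii) Here $\sigma(u)=(1+\ee^{R^m-u^m})^{-1}$ with $R=rn^2$, so $|\sigma(u)-1_{[R,\infty)}(u)|\leq\ee^{-R^{m-1}|u-R|}$. We have $|P_j|\leq1$ on $[-1,1]$ and $P_j(1+2y)\leq\ee^{2j\sqrt y}$ for $y\geq0$. Hence $k^R(u,u)\leq C\ee^{C\sqrt{|u-R|}}$ on $[0,n^2]$. It follows that on polynomials of degree less than $n$, the norms defined by $\sigma$ and by $1_{[R,\infty)}$ agree up to a factor $1+\Boh(R^{1-m})$. Therefore
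\[
\msf K_n^\sigma(R+1,R+1)\to\lambda\msf J(\lambda,\lambda).
\]
The same comparison holds uniformly if the number of particles is increased with $R$ fixed. It then gives $\msf K^\sigma(R+1,R+1)=\msf J(1,1)+\Boh(R^{1-m})$. Finally, $\lambda\msf J(\lambda,\lambda)-\msf J(1,1)=\int_1^\lambda J_0(2\sqrt t)^2\dd t>0$. \qed

\end{document}
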